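\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{The existence of BGK waves without sideband instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic BGK waves of the 1D Vlasov-Poisson system are prone to instabilities whose wavelength exceeds their own. Such instabilities have been studied since the 1960s, and no BGK wave was known to escape all of them. In this paper we construct smooth BGK waves that are spectrally stable against perturbations of every multiple period and against localized perturbations on the whole line. They exist with any period and any speed, arbitrarily close to any Penrose stable homogeneous state, including the Maxwellian.
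\end{abstract}

\section{Introduction}

Collisionless electrons in a uniform ion background obey the 1D Vlasov-Poisson system
\begin{equation}
\partial_tf+v\partial_xf-E\partial_vf=0,\qquad E_x=1-\int f\,dv. \label{vp}
\end{equation}
Its periodic travelling waves are the BGK waves \cite{bgk}. By Galilean invariance we work in the frame of the wave.

We consider waves that bifurcate from a homogeneous profile $F(v)$. Throughout, $F\geq0$ is a Schwartz function with $\int F=1$ and $F'=0$ on an interval $[-\sigma,\sigma]$. Let
\[
G(z)=\int\frac{F'(v)}{v-z}\,dv,\qquad G_j=\int\frac{F'(v)}{v^{j+1}}\,dv .
\]
For real $z$ we take the limit from the upper half plane $\C_+$, so that $\im G=\pi F'$ on $\R$. The $G_j$ are the Taylor coefficients of $G$ at $0$. We assume the bifurcation condition $G(0)=1$.

For a small function $\phi(x)$ and $|s|\geq\sigma/2$, put
\[
V(x,s)=s\sqrt{1-2\phi(x)/s^2}.
\]
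Define $f=F(s)$ on the curve $v=V(x,s)$, and $f=F(0)$ in the remaining region around $v=0$. Then $f$ is smooth, $v\partial_xf-\phi'\partial_vf=0$, and its density is the analytic function
\[
\varrho(\phi)=-\int F'(s)V\,ds=1+\phi+\tfrac12G_2\phi^2+\tfrac12G_4\phi^3+\cdots .
\]
Bifurcation from a simple eigenvalue \cite{cr} gives the following standard fact.

\begin{lemma}\label{lem-waves}
For small $|\ep|$ the equation $-\kappa^2\phi''=\varrho(\phi)-1$ has a solution $(\kappa,\phi)$, analytic in $\ep$, where $\phi$ is even and $2\pi$-periodic and its $\cos x$ coefficient is $\ep$. Replacing $\ep$ by $-\ep$ shifts $\phi$ by $\pi$ and preserves $\kappa$. Moreover
\begin{equation}\label{expansion}
\begin{split}
\phi&=\ep\cos x+\ep^2G_2\big(-\tfrac14+\tfrac1{12}\cos2x\big)+O(\ep^3),\\
\kappa^2&=1+\ep^2\big(\tfrac38G_4-\tfrac5{24}G_2^2\big)+O(\ep^4).
\end{split}
\end{equation}
\end{lemma}

The pairs $f(\kappa x,v)$, $E=\kappa\phi'(\kappa x)$ are steady solutions of (\ref{vp}) with minimal period $2\pi/\kappa$. We call them the \emph{small waves generated by $F$}.

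The linearization of (\ref{vp}) at a steady wave $(f,E)$ of period $P$ can be written with Amp\`ere's law:
\begin{equation}
\partial_tg+v\partial_xg-E\partial_vg=\mathcal E\,\partial_vf,\qquad \partial_t\mathcal E=\int vg\,dv. \label{lin}
\end{equation}
This system propagates the Poisson equation $\mathcal E_x=-\int g\,dv$. Conversely, by conservation of momentum, periodic growing modes of the Poisson formulation solve (\ref{lin}). Let $\mathcal A$ be the generator of (\ref{lin}) in the Hilbert space where $(1+v^2)g\in L^2$ and $\mathcal E\in L^2$. We call the wave \emph{spectrally stable on the line} if the spectrum of $\mathcal A$ lies on the imaginary axis, both for $x\in\R$ and for $x\in\R/NP\mathbf Z$ with every $N\geq1$.

Perturbations longer than the wave are the classical source of instability for BGK waves. The sideband instability was analyzed by Kruer, Dawson and Sudan \cite{kds} and by Goldman \cite{goldman}. For distributions even in $v$, Guo and Strauss \cite{gs} proved that small waves are unstable under multi-periodic perturbations, and Lin \cite{lin01,lin05} removed the smallness. In the fluid analogue of (\ref{vp}), essentially all small periodic waves are unstable on the line \cite{nrs}.

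The first stable BGK waves were found by Guo and Lin \cite{gl}, for perturbations with the period of the wave. See \cite{bghp} for later work on small waves and \cite{weder} for scattering theory. If a nonconstant ion density is prescribed, there are also equilibria that decrease with the energy, and for these linear damping has been proved \cite{despres,hm}. A uniform background admits no such waves. To our knowledge it has remained open whether any BGK wave of (\ref{vp}) is stable on the line.

The difficulty is that one amplitude must work for all $N$. A flat profile has a whole branch of undamped modes, with both signs of the energy. The wave couples them to each other and to infinitely many families of resonant particles, and an arbitrarily weak coupling of the wrong sign can produce growth.

Our main result shows that stable waves exist nevertheless. Call a positive Schwartz profile $f_*$ of mass one \emph{Penrose stable} if
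\begin{equation}
G_*(z)=\int\frac{f_*'(v)}{v-z}\,dv\notin[0,\infty)\quad\text{for }\im z\geq0. \label{penrose}
\end{equation}
This is the criterion of \cite{penrose} at all wavelengths. It holds for the Maxwellian and for every profile with a single critical point.

\begin{theorem}\label{thm-exist}
Let $f_*$ be Penrose stable. Let $P>0$, $c\in\R$, $1<p<\infty$, $0\leq r<1+1/p$ and $\delta>0$. There is a smooth BGK wave $(f,E)$ with $f>0$, $E\not\equiv0$, minimal period $P$ and speed $c$, which is spectrally stable on the line and satisfies, over one period,
\[
\|(1+v^2)(f-f_*)\|_{L^1}+\|f-f_*\|_{W^{r,p}}<\delta .
\]
Moreover $\|e^{t\mathcal A}\|\leq C_\nu e^{\nu|t|}$ for every $\nu>0$.
\end{theorem}

The exponent $1+1/p$ cannot be increased: Lin and Zeng \cite{lz} showed that for $r>1+1/p$ there are no BGK waves of period $P$ near $f_*$ at all.

Theorem \ref{thm-exist} follows from a stability criterion. If $G_1\neq0$, the relation $k^2=G(\Omega/k)$ defines the frequency $\Omega(k)$ of the undamped modes near $k=1$, with $\Omega(1)=0$. Their group velocity is $v_g=\Omega'(1)=2/G_1$. If also $G(v_g)\neq0$, we set
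\begin{equation}
\Gamma=\frac{G_4}{2}+\frac{G_2^2}{6}+\frac1{v_g^4}\Big(3-G_2v_g^2-G_3v_g^3-\frac9{G(v_g)}\Big). \label{gamma}
\end{equation}

\begin{theorem}\label{thm-stable}
Let $I=[w_-,w_+]$ with $w_-<0<w_+$, and assume:

(S1) $F'=0$ on $I$, $F'\leq0$ near $I$, and $G(z)\notin[0,\infty)$ for $z\in\overline{\C_+}\setminus I$.

(S2) $\frac14<G<\frac94$ and $G'<0$ on $I$, so that $\Omega$ is defined on $\Lambda=\sqrt{G(I)}$. Moreover $\Omega''<0$ on $\Lambda$.

(S3) For all $k\in\Lambda$, the velocity $\Omega(k)/(k-2)$ lies in the interior of $I$, and $\Omega(k)/(k-1)\notin\supp F'$. At $k=1$ the last quotient means $v_g$.

(S4) $1/n\notin\supp F'$ for every integer $n\neq0$.

(S5) $\Gamma<0$.

\noindent Then for all sufficiently small $\ep>0$ the waves generated by $F$ are spectrally stable on the line, and $\|e^{t\mathcal A}\|\leq C_\nu e^{\nu|t|}$ for every $\nu>0$.
\end{theorem}

Condition (S1) is Penrose's condition, with equality allowed on the plateau $I$. In (S3) and (S4), the profile is required to be flat at the velocities of the beats between the wave and the undamped modes. The next result shows that some condition at $v_g$ is needed, and that the sign in (S5) is sharp.

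\begin{theorem}\label{thm-unstable}
Assume $G_1\neq0$, $G(v_g)\neq0$ and $G_1\Omega''(1)\Gamma\notin(-\infty,0]$. Then each sufficiently small wave generated by $F$ has a growing mode with $N$ times its period, for all large $N$. This applies in particular whenever $G_1$, $\Omega''(1)$ and $F'(v_g)$ are nonzero.
\end{theorem}

For real $\Gamma$ this is Lighthill's criterion \cite{lighthill}. The instability caused by particles at the group velocity was predicted formally by Ichikawa and Taniuti \cite{it}. All our results are linear and one-dimensional; we make no claim about nonlinear or transverse stability.

We now describe the proof. Its basis is the method of Guo and Lin \cite{gl}. They integrate the Vlasov equation in action-angle variables, use flatness to make the resulting operator analytic near zero frequency, count the eigenvalues there, and locate them by means of the translation mode. We add three ingredients.

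The first is a norm, depending on the Bloch parameter $\xi$ and the frequency $\omega$, in which their perturbation estimate stays uniform as $\xi\to0$. The second is to carry out the count in the variable $w=\omega/\xi$. Analyticity in $w$ comes from a second plateau, placed at the group velocity. This step is a kinetic counterpart of the Benjamin-Feir analysis in \cite{bm}. The other undamped modes are handled by a sign argument of Krein type (compare \cite{hmor}). The third is a construction of profiles satisfying (S1)--(S5). We prescribe the argument of $G$, using the exponential representation of \cite{ad}. This allows plateaus to be inserted without losing Penrose stability.

\section{Bloch Spectra}

In Sections 2--5 we rescale $t$ and $x$ by $\kappa$. The wave then has period $2\pi$ and field $\phi'$, and the second equation of (\ref{lin}) becomes $\kappa^2\partial_t\mathcal E=\int vg\,dv$. We write $\D=-i\partial_x$ and $\lambda=-i\omega$, so that $\re\lambda>0$ means $\omega\in\C_+$.

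The weight $1+v^2$ is equivalent to a function of the particle energy. Hence $\lambda+v\partial_x-\phi'\partial_v$ has an inverse of norm $O(1/\im\omega)$. Since $\partial_vf=F'(s)V/s$ on the curve $v=V(x,s)$, this inverse maps $\mathcal E\partial_vf$ to
\[
g=-\frac{iF'(s)}{s}\,(V\D-\omega)^{-1}V\mathcal E .
\]
Using $v\,dv=s\,ds$ and eliminating $g$, we see that $\lambda-\mathcal A$ is invertible if and only if $1-\mathcal K$ is, where
\[
\mathcal K=\frac1{\kappa^2\omega}\int F'(s)\,(V\D-\omega)^{-1}V\,ds .
\]

For $|\xi|\leq\frac12$, let $L^2_\xi$ and $H^1_\xi$ consist of the functions with $\psi(x+2\pi)=e^{2\pi i\xi}\psi(x)$. We use $\langle\psi,\tilde\psi\rangle=\frac1{2\pi}\int_0^{2\pi}\psi\overline{\tilde\psi}\,dx$ and write
\[
\psi=\sum_na_ne^{ik_nx},\qquad k_n=n+\xi .
\]
Let $\mathcal K(\xi,\omega)$ denote $\mathcal K$ acting on $L^2_\xi$. For $\xi\neq0$ the operator $\D$ is invertible, and
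\[
\D(V\D-\omega)^{-1}V\D=\D+\omega(V-\omega\D^{-1})^{-1}.
\]
As $\int F'=0$, this gives
\begin{equation}
M:=\kappa^2\D(1-\mathcal K)\D=\kappa^2\D^2-\int F'(s)\,(V-\omega\D^{-1})^{-1}ds. \label{M}
\end{equation}
A \emph{growing mode} is a triple $(\xi,\omega,\psi)$ with $0<|\xi|\leq\frac12$, $\omega\in\C_+$, $0\neq\psi\in H^1_\xi$ and $M\psi=0$. It yields a growing solution of (\ref{lin}) with field $e^{-i\omega t}\psi'$. Its \emph{conjugate} $(-\xi,-\bar\omega,\bar\psi)$ is again a growing mode.

\begin{lemma}\label{lem-bloch}
A small wave without growing modes is spectrally stable on the line, and $\|e^{t\mathcal A}\|\leq C_\nu e^{\nu|t|}$ for every $\nu>0$.
\end{lemma}

\begin{proof}
On $L^2_\xi$, the operator $V\D$ is self-adjoint for the weight $1/|V|$ and has compact resolvent. After conjugation by $e^{i\xi x}$ it depends on $\xi$ only through the term $\xi V$, whose norm is $O(|s|)$. So $\mathcal K(\xi,\omega)$ is compact, jointly norm continuous, and analytic in $\omega$, with
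\begin{equation}
\|\mathcal K(\xi,\omega)\|\leq\frac{C}{|\omega|\im\omega}. \label{Kbound}
\end{equation}
By assumption and the Fredholm alternative, $1-\mathcal K(\xi,\omega)$ is invertible for $\xi\neq0$.

At $\xi=0$ it is invertible outside a discrete set, by the analytic Fredholm theorem. Take a small circle around a point of that set. The inverses are bounded on the circle uniformly for small $\xi\neq0$, and hence inside it by the maximum principle. Letting $\xi\to0$ shows that the set is empty.

By continuity and (\ref{Kbound}), the inverses are bounded uniformly for $|\xi|\leq\frac12$ and $\im\omega\geq\nu$. The Bloch decomposition shows that $(\lambda-\mathcal A)^{-1}$ is bounded on $\re\lambda\geq\nu$, both on the line and on each torus. In a Hilbert space this implies $\|e^{t\mathcal A}\|\leq C_\nu e^{\nu t}$ for $t\geq0$, by the Gearhart-Pr\"uss theorem \cite{pruss}. Since $\phi$ is even, the symmetry $(t,x,v,\mathcal E)\mapsto(-t,-x,v,-\mathcal E)$ takes care of $t<0$ and $\re\lambda<0$.
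\end{proof}

\section{Action-Angle Reformulation}

From now on $\ep>0$ is small, and implied constants are independent of $\ep$, $\xi$, $\omega$ and $n$. The norms $C^{1/2}$ and $C^1$ refer to functions of $s$ on $|s|\geq\sigma/2$, and $\langle z\rangle=(1+|z|^2)^{1/2}$.

The orbit $v=V(x,s)$ has mean velocity and angle variable
\[
u(s)=2\pi\Big(\int_0^{2\pi}\frac{dx}{V}\Big)^{-1},\qquad \theta(x,s)=u\int_0^x\frac{dx'}{V}.
\]
Since $V/s=\sqrt{1-2\phi/s^2}$, the functions $u-s$ and $\theta-x$ are $O(\ep)$, together with all their derivatives in $x$ and $s$. For $\psi\in H^1_\xi$ and $\xi\neq0$, expand $\psi=\sum_n\psi_n(s)e^{ik_n\theta}$. Integration by parts gives
\[
\psi_n(s)=\frac1{2\pi ik_n}\int_0^{2\pi}\psi'e^{-ik_n\theta}dx,\qquad a_n=\frac1{2\pi ik_n}\int_0^{2\pi}\psi'e^{-ik_nx}dx .
\]
Therefore, for every $n$, including $n=0$,
\begin{equation}
|\psi_n|,\ |a_n|\leq\frac{\|\psi'\|}{|k_n|},\qquad \|\psi_n-a_n\|_{C^1}\lesssim\ep\|\psi'\| . \label{coef}
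\end{equation}
We have $V\D e^{ik_n\theta}=k_nu\,e^{ik_n\theta}$ and $dx/V=d\theta/u$. So the form $M(\psi,\tilde\psi)=\langle M\psi,\tilde\psi\rangle$ is
\begin{equation}
M(\psi,\tilde\psi)=\kappa^2\langle\psi',\tilde\psi'\rangle-\sum_n\int\frac{F'(s)\,\psi_n\overline{\tilde\psi_n}}{u-\omega/k_n}\,ds. \label{form}
\end{equation}

\begin{lemma}\label{lem-cauchy}
For $z\notin\R$,
\[
\Big|\int\frac{F'(s)b(s)}{u-z}\,ds\Big|\lesssim\frac{\|b\|_{C^{1/2}}}{\langle z\rangle},\qquad
\Big|\int\frac{F'(s)}{u-z}\,ds-G(z)\Big|\lesssim\frac{\ep}{\langle z\rangle^2}.
\]
Also $G$ is bounded, and $z^2G(z)\to1$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
Subtracting $q(\re z)$ on the interval $|u-\re z|<1$ gives the usual bound
\[
\Big|\int\frac{q(u)}{u-z}\,du\Big|\lesssim\|q\|_{C^{1/2}(\R)}+\|q\|_{L^1}.
\]
Decay in $z$ comes from the identity
\[
z\int\frac{q}{u-z}\,du=-\int q\,du+\int\frac{uq}{u-z}\,du .
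\]
Write $F(s)=F_\ep(u)$, so that $F_\ep-F=O(\ep)$ in the Schwartz class. For the first estimate, use the identity once with $q=F_\ep'b$. For the second, use it twice with $q=(F_\ep-F)'$, which has integral zero. The last claim follows in the same way from $\int F'=0$ and $\int vF'=-1$.
\end{proof}

The mode $n=0$ needs its own weight. Put $w=\omega/\xi$ and
\[
\|\psi\|_*^2=\|\psi'\|^2+\langle w\rangle^{-2}|a_0|^2=\sum_n\mu_n^2|a_n|^2,
\]
where $\mu_0^2=\xi^2+\langle w\rangle^{-2}$ and $\mu_n=|k_n|$ for $n\neq0$. Define
\[
D_n=k_n^2-G(\omega/k_n),\qquad d_n=D_n/\mu_n^2 .
\]
The following is a Bloch version of the continuity estimate in \cite[Section 4]{gl}.

\begin{proposition}\label{prop-diff}
For $0<|\xi|\leq\frac12$ and $\omega\in\C_+$,
\[
\Big|M(\psi,\tilde\psi)-\sum_nD_na_n\overline{\tilde a_n}\Big|\lesssim\sqrt\ep\,\|\psi\|_*\|\tilde\psi\|_* .
\]
\end{proposition}

\begin{proof}
Let both norms be $1$, and put $b_n(s)=\psi_n\overline{\tilde\psi_n}-a_n\overline{\tilde a_n}$. For $n\neq0$, (\ref{coef}) gives $|b_n|\lesssim n^{-2}$ and $\|b_n\|_{C^1}\lesssim\ep/|n|$. By interpolation,
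\[
\|b_n\|_{C^{1/2}}\lesssim\sqrt\ep\,|n|^{-3/2}.
\]
For $n=0$ we have $|a_0|,|\tilde a_0|\leq\langle w\rangle$, so $\|b_0\|_{C^1}\lesssim\ep\langle w\rangle$. By the first estimate of Lemma \ref{lem-cauchy}, the $b_n$ contribute $O(\sqrt\ep)$ to (\ref{form}) in total.

In the remaining terms we replace $u$ by $s$. By the second estimate the error is at most
\[
C\ep\sum_n\langle\omega/k_n\rangle^{-2}|a_n||\tilde a_n|\lesssim\ep .
\]
Finally, $\kappa^2=1+O(\ep^2)$.
\end{proof}

\section{Spectra near Zero}

In this section $\eta=|\xi|+|\omega|$ is small, while the ratio $w$ is arbitrary. Then
\[
D_{\pm1}=\pm(2\xi-G_1\omega)+O(\eta^2),\qquad |d_n|\geq\tfrac12\quad(|n|\geq2).
\]
We use the modulated translation mode $\chi$ and a companion $\zeta$:
\[
\chi=e^{i\xi x}\tau,\qquad \tau=-\frac{2i\phi'}{\ep}=e^{ix}-e^{-ix}+O(\ep),\qquad \zeta=e^{i\xi x}(e^{ix}+e^{-ix}).
\]
The function $\tau$ has mean zero, and its coefficients at $n=\pm1$ are exactly $\pm1$. In the next lemma the errors vanish with $\eta$ for fixed $\ep$. Proposition \ref{prop-diff} alone would not give this.

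\begin{lemma}\label{lem-translation}
We have $M(\chi,\chi)=O(\eta^2)$ and
\[
M(\psi,\chi)=(2\xi-G_1\omega)(a_1+a_{-1})+O\big(\eta(\eta+\ep)\big)\|\psi\|_* .
\]
The same formula holds for $M(\chi,\psi)$, with $a_{\pm1}$ conjugated.
\end{lemma}

\begin{proof}
Let $\mathcal L=-\kappa^2\partial_x^2-\varrho'(\phi)$, where $\varrho'(\phi)=\int F'/V\,ds$. Insert $\frac1{u-z}=\frac1u+\frac z{u(u-z)}$ in (\ref{form}) and use Parseval's identity in $\theta$. This gives
\[
M(\psi,\chi)=\langle\psi,\mathcal L\chi\rangle-\sum_nT_n,\qquad
T_n=\frac\omega{k_n}\int\frac{F'\psi_n\overline{\chi_n}}{u(u-\omega/k_n)}\,ds .
\]
Since $\mathcal L\phi'=0$, we have $\mathcal L\chi=\kappa^2e^{i\xi x}(-2i\xi\tau'+\xi^2\tau)$, which has no $n=0$ component. Hence
\[
\langle\psi,\mathcal L\chi\rangle=2\xi(a_1+a_{-1})+O\big(\eta(\eta+\ep)\big)\|\psi'\| .
\]
For $n\neq0$ we have $|\omega/k_n|\leq2\eta$, so by flatness the denominator in $T_n$ stays away from zero. By (\ref{coef}), $\psi_n\overline{\chi_n}$ equals $\pm a_{\pm1}$ for $n=\pm1$ and $0$ otherwise, up to $O(\ep/|n|)\|\psi'\|$. Thus
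\[
\sum_{n\neq0}T_n=G_1\omega(a_1+a_{-1})+O\big(\eta(\eta+\ep)\big)\|\psi'\| .
\]
For $n=0$ we use $\int\phi'\,d\theta=-u\int V_x\,dx=0$. It gives
\[
\chi_0(s)=\frac1{2\pi}\int_0^{2\pi}\tau\,\big(e^{i\xi(x-\theta)}-1\big)\theta_x\,dx,\qquad \|\chi_0\|_{C^1}\lesssim\ep|\xi| .
\]
By Lemma \ref{lem-cauchy},
\[
|T_0|\lesssim\frac{|w|}{\langle w\rangle}\,\ep|\xi|\,\|\psi_0\|_{C^1}\lesssim\ep|\omega|\,\|\psi\|_* .
\]
This proves the formula for $M(\psi,\chi)$. The proof for $M(\chi,\psi)$ is the same.

Now take $\psi=\chi$. Then $T_0=O(\xi^2)$. Also $\langle\chi,\mathcal L\chi\rangle=\kappa^2\xi^2\|\tau\|^2$, because $\int\phi'\phi''=0$. The sequence $(\chi_n(s))$ differs by $O(|\xi|)$ in $\ell^2$ from the sequence $(\tau_n(s))$ of Fourier coefficients of $\tau$ in $\theta$. Therefore
\[
\sum_{n\neq0}T_n=\omega\sum_{n\neq0}\frac1n\int\frac{F'|\tau_n|^2}{u^2}\,ds+O(\eta^2).
\]
The sum on the right vanishes, since $\tau$ is purely imaginary and so $|\tau_n|=|\tau_{-n}|$.
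\end{proof}

\textbf{The reduced matrix.} Suppose that $|d_0|\geq c_0>0$, and let constants depend on $c_0$. Let $Y=\{\psi:a_1=a_{-1}=0\}$. By Proposition \ref{prop-diff}, for small $\ep$ the restriction of the form $M$ to $Y$ is boundedly invertible in the norm $\|\cdot\|_*$. Define $S\psi\in Y$ by $M(S\psi,y)=M(\psi,y)$ for all $y\in Y$, and put
\[
m(\psi,\tilde\psi)=M(\psi,\tilde\psi)-M(S\psi,\tilde\psi).
\]
This form depends only on the classes of its arguments modulo $Y$. Let $(m_{ij})$ be its matrix in the basis $\chi,\zeta$, or equivalently in the basis $e^{i\xi x}(e^{ix}\mp e^{-ix})$. A growing mode exists at $(\xi,\omega)$ if and only if $\det(m_{ij})=0$.

The functionals $M(\zeta,\cdot)$ and $M(\cdot,\zeta)$ have norm $O(\eta+\sqrt\ep)$, by Proposition \ref{prop-diff}. On $Y$, the functionals $M(\chi,\cdot)$ and $M(\cdot,\chi)$ have norm $O(\eta(\eta+\ep))$, by Lemma \ref{lem-translation}. Hence
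\begin{equation}\label{entries}
\begin{gathered}
m_{11}=O(\eta^2),\qquad m_{22}=O(\eta+\sqrt\ep),\\
m_{12},\ m_{21}=2(2\xi-G_1\omega)+O\big(\eta(\eta+\ep)\big).
\end{gathered}
\end{equation}
Dividing the determinant by $\xi^2$, we find that a growing mode must satisfy
\begin{equation}
|2-G_1w|^2\lesssim(\eta+\sqrt\ep)(1+|w|)^2. \label{near-vg}
\end{equation}
So only $w$ near $v_g$ matters. We now take $(\ep,\xi,w)$ as the variables.

\begin{lemma}\label{lem-abc}
Assume $G_1\neq0$ and $G(v_g)\neq0$. Let $U$ be a small disc centered at $v_g$, and let $\ep$ be small.

(i) Near $\{\xi=0\}\times(U\cap\C_+)$ we have
\[
m_{11}=\xi^2A,\qquad m_{12}=m_{21}=\xi B,\qquad m_{22}=C,
\]
with $A,B,C$ analytic in $(\xi,w)$. At $\xi=0$, uniformly for $w\in U\cap\C_+$,
\begin{gather*}
A=G_1\Omega''(1)+O(\ep+|w-v_g|),\qquad B=-2G_1(w-v_g)+O(\ep^2),\\
C=-\ep^2\big(\Gamma+O(\ep+|w-v_g|)\big).
\end{gather*}

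(ii) If $v_g\notin\supp F'$, then $A,B,C$ are analytic in a full neighborhood of $(\ep,\xi,w)=(0,0,v_g)$, and real for real arguments. As this point is approached,
\begin{equation}
C=\xi^2\big(G_1\Omega''(1)+o(1)\big)-\ep^2\big(\Gamma+o(1)\big). \label{C}
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. Symmetries and regularity.} We identify $\psi$ with the periodic function $\sum a_ne^{inx}$. Then (\ref{M}) reads
\[
M=\kappa^2\operatorname{diag}(k_n^2)-\int F'(s)(V-wZ)^{-1}ds,\qquad Z=\operatorname{diag}\Big(\frac{\xi}{n+\xi}\Big).
\]
The operator $Z$ is analytic at $\xi=0$, where it equals the projection $\Pi$ onto the constants. Since $V$ is real and even, its Fourier matrix is real and symmetric. So $m_{12}=m_{21}$. The shift by $\pi$ preserves $Y$ and changes the sign of $e^{\pm ix}$, so the $m_{ij}$ are even in $\ep$.

Since $\Pi V^{-1}\Pi=u^{-1}\Pi$, we have
\begin{equation}
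(V-w\Pi)^{-1}=V^{-1}+\frac{wu}{u-w}\,V^{-1}\Pi V^{-1}. \label{rank-one}
\end{equation}
For $w\in\C_+$ this is bounded uniformly in $s$, so $M$ is analytic in $(\xi,w)$ near $\xi=0$. The integral term of $M$ and its first two $\xi$-derivatives at $\xi=0$ are sums of terms $\int F'Q\,(u-w)^{-l}ds$ with $l\leq3$. Here $Q$ is operator valued, polynomial in $w$ and smooth in $(\ep,s)$, with derivatives of polynomial growth. Take $u$ as the integration variable and integrate by parts. The singular terms become Cauchy integrals of Schwartz functions, so they are smooth in $(\ep,w)$ up to the real axis.

At $(0,0,v_g)$ the restriction of $M$ to $Y$ is diagonal, with the nonzero entries $-G(v_g)$ and $n^2-1$. Hence the $m_{ij}$ are analytic in $(\xi,w)$, and their first two $\xi$-derivatives at $\xi=0$ have the same smoothness. We have $|d_0|\geq c_0$ for $w\in U\cap\C_+$ and small $\xi>0$. So (\ref{entries}) applies, and it gives the factors $\xi^2$ and $\xi$.

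If $v_g\notin\supp F'$, then $V-wZ$ is invertible, uniformly for $s\in\supp F'$, in a full complex neighborhood of $(0,0,v_g)$. This gives the analyticity and reality in (ii). The factorizations persist by analytic continuation.

\textit{Step 2. The values at $\ep=0$.} Here $m_{11}=m_{22}=D_1+D_{-1}$ and $m_{12}=D_1-D_{-1}$. So $B=2(2-G_1w)$ at $\xi=0$. The function $k^2-G(\omega/k)$ vanishes on $\omega=\Omega(k)$ and has $\omega$-derivative $-G_1$ at $(1,0)$. For $w=v_g$ this gives
\[
D_{\pm1}=\tfrac12G_1\Omega''(1)\xi^2+O(\xi^3).
\]
The formulas for $A$ and $B$ follow from smoothness and evenness in $\ep$.

\textit{Step 3. The value of $C$ at $\xi=0$.} By (\ref{rank-one}),
\[
M(\psi,\tilde\psi)=\langle\mathcal L\psi,\tilde\psi\rangle-\int F'\frac{wu}{u-w}\langle\psi,V^{-1}\rangle\langle V^{-1},\tilde\psi\rangle\,ds,
\]
where
\[
\mathcal L=-\kappa^2\partial_x^2-1-G_2\phi-\tfrac32G_4\phi^2+O(\ep^3),\qquad V^{-1}=\frac1s+\frac{\ep\cos x}{s^3}+O(\ep^2).
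\]
Let $H_j(w)=\int F's^{-j}(s-w)^{-1}ds$, so that $\int F'\frac{ws}{s-w}s^{-j-2}ds=H_j-G_j$. Since $\zeta=2\cos x$, (\ref{expansion}) gives
\[
\langle\mathcal L\zeta,\zeta\rangle=2(\kappa^2-1)+\tfrac5{12}G_2^2\ep^2-\tfrac94G_4\ep^2+O(\ep^3)=-\tfrac32G_4\ep^2+O(\ep^3).
\]
Therefore
\begin{gather*}
M(\zeta,\zeta)=-\ep^2\big(\tfrac12G_4+H_4\big)+O(\ep^3),\\
M(\zeta,1)=-\ep H_2+O(\ep^2),\qquad M(\zeta,e^{\pm2ix})=-\tfrac12\ep G_2+O(\ep^2).
\end{gather*}
On the modes $|n|\geq3$, the functional $M(\zeta,\cdot)$ is $O(\ep^2)$. Up to $O(\ep)$, the restriction of $M$ to $Y$ is diagonal, with entry $-G(w)$ at $n=0$ and entry $3$ at $n=\pm2$. Hence
\[
C=-\ep^2\Big(\frac{G_4}2+\frac{G_2^2}6+H_4(w)-\frac{H_2(w)^2}{G(w)}\Big)+O(\ep^3).
\]
Now $w^jH_j(w)=G(w)-\sum_{i<j}G_iw^i$ and $1+G_1v_g=3$. So the bracket equals $\Gamma$ at $w=v_g$, which proves (i).

In case (ii), $C-C|_{\ep=0}$ is $\ep^2$ times an analytic function. Thus (\ref{C}) follows from Steps 2 and 3.
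\end{proof}

\section{Proof of the Stability Criteria}

\begin{proof}[Proof of Theorem \ref{thm-stable}]
By Lemma \ref{lem-bloch} it suffices to exclude growing modes. Suppose that they exist along a sequence $\ep\to0$, normalized by $\|\psi\|_*=1$. We pass to subsequences freely. Proposition \ref{prop-diff} gives
\begin{equation}
\sum_n|d_n|^2\mu_n^2|a_n|^2\lesssim\ep . \label{concentrate}
\end{equation}
The imaginary part of $M(\psi,\psi)=0$, divided by $\im\omega$, gives
\begin{equation}
\sum_nJ_n=0,\qquad J_n=\frac1{k_n}\int\frac{F'|\psi_n|^2}{|u-\omega/k_n|^2}\,ds . \label{krein}
\end{equation}

\textit{Step 1. The possible limits.} Since $G$ is bounded, $|d_n|\geq\frac12$ for large $|n|$. We may assume that each remaining $d_n$ either tends to zero or stays away from zero. By (\ref{concentrate}), at least one tends to zero.

Suppose $d_n\to0$ with $n\neq0$. We have $k_n^2\geq\frac14$, $G$ vanishes at infinity, and $G(\bar z)=\overline{G(z)}$ off the real axis. So (S1) forces $\omega/k_n\to z\in I$ and $k_n^2\to G(z)$. By (S2), $n=\pm1$. The limits of $\xi$ and $\omega$ then satisfy
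\[
\omega_0=\pm\Omega(1\pm\xi_0).
\]
Both signs can occur together only if $\xi_0=0$, because $\Omega$ is strictly concave and $\Omega(1)=0$.

Suppose $d_0\to0$. If $w$ were bounded, $G$ would take a value in $[0,\frac14]$, contrary to (S1) and (S2). So $|w|\to\infty$. Since
\[
|d_0|\geq\frac{|\omega^2-w^2G(w)|}{|\omega|^2+1},
\]
we get $\omega\to\pm1$ and $\xi\to0$.

After passing to conjugate modes if necessary, three cases remain:

(a) $1+\xi\to k\in\Lambda\setminus\{1\}$, $\omega\to\Omega(k)$, and only $d_1$ tends to zero;

(b) $\xi\to0$, $\omega\to1$, and only $d_0$ tends to zero;

(c) $\xi\to0^+$, $\omega\to0$, and $d_0$ stays away from zero.

\textit{Step 2. Sidebands: case (a).} Let $z=\Omega(k)/k\in I$. The velocities $\omega/k_n$ tend to $\Omega(k)/(k+n-1)$, uniformly in $n$. For $n\geq2$ the limit lies strictly between $0$ and $z$. For $n\leq-1$ it lies in the interior of $I$, and for $n=0$ it lies outside $\supp F'$, both by (S3). These limits accumulate only at $0$. So for $n\neq1$ the denominators in (\ref{krein}) are uniformly bounded below.

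For these $n$, (\ref{concentrate}) and (\ref{coef}) show that $\psi_n\to0$ uniformly in $s$ and $|J_n|\lesssim|k_n|^{-3}$. Hence $\sum_{n\neq1}J_n\to0$.

Next, $|\psi_1|^2\to k^{-2}$ uniformly. The positive part of $F'$ is supported away from $I$, so dominated convergence applies to it. To the negative part we apply Fatou's lemma. This gives
\[
\limsup J_1\leq\frac1{k^3}\int\frac{F'(s)}{(s-z)^2}\,ds=\frac{G'(z)}{k^3}<0 .
\]
The integral converges even if $z$ is an endpoint of $I$, since $F'$ vanishes there to infinite order. This contradicts (\ref{krein}).

\textit{Step 3. Long plasma oscillations: case (b).} For $n\neq0$ we have $\omega/k_n\to1/n$. By (S4) and the argument of Step 2, $\sum_{n\neq0}J_n\to0$.

Since $\mu_0|a_0|\to1$ and $\mu_0^2/\xi^2\to2$, we have $|\xi a_0|^2\to\frac12$. By (\ref{coef}), $|\xi\psi_0|^2=|\xi a_0|^2+O(\ep|\xi|)$. Now write
\[
|\omega|^2J_0=\frac1\xi\int F'|\xi\psi_0|^2ds+\int uF'\,|\xi\psi_0|^2\,\frac{2\re\omega-\xi u}{|\xi u-\omega|^2}\,ds .
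\]
The first term is $O(\ep)$, because $\int F'=0$.

For large real $|s|$ we have $\re G(s)>0$, so $F'(s)\neq0$ by (S1). As $F\geq0$ tends to zero, this means $sF'(s)<0$. The second integrand is therefore nonpositive where $|\xi u-\omega|\leq\frac12$. On the complement, dominated convergence applies. Thus
\[
\limsup J_0\leq\int sF'(s)\,ds=-1,
\]
which again contradicts (\ref{krein}).

\textit{Step 4. Modulations: case (c).} By (\ref{near-vg}), $w\to v_g$, and $\im w>0$. We have $G(v_g)\neq0$ by (S1) and (S2), and $v_g\notin\supp F'$ by (S3). So Lemma \ref{lem-abc}(ii) applies, and $w$ is a zero of
\[
\Delta=B^2-AC .
\]
By (S2) and (S5), $G_1\Omega''(1)>0$ and $\Gamma<0$. Hence we can fix a small closed disc centered at $v_g$ such that $A>0$ and $C>0$ on its real diameter, for all small $\ep,\xi>0$.

As $\ep,\xi\to0$, $\Delta$ converges uniformly on this disc to $4G_1^2(w-v_g)^2$. By Rouch\'e's theorem it has exactly two zeros there. It is positive at both ends of the diameter. The real function $B$ changes sign on the diameter, and at a zero of $B$ we have $\Delta=-AC<0$. So both zeros of $\Delta$ are real. This contradicts $\im w>0$ and completes the proof.
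\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unstable}]
By Lemma \ref{lem-abc}(i), at $\xi=0$ and $w=v_g+\ep z$,
\[
\ep^{-2}(B^2-AC)\to4G_1^2z^2+G_1\Omega''(1)\Gamma\qquad(\ep\to0),
\]
locally uniformly for $z\in\C_+$. By assumption the limit has a simple zero in $\C_+$. By Hurwitz's theorem, for each small $\ep$ the function $B^2-AC$ has an isolated zero $w\in\C_+$ at $\xi=0$. This zero persists for small $\xi>0$ and gives a growing mode with $\omega=\xi w$. Take $\xi=1/N$.

Finally, if $F'(v_g)\neq0$ then $G(v_g)$ is not real, and by (\ref{gamma}) neither is $\Gamma$.
\end{proof}

\section{Examples}

In this section we construct profiles satisfying (S1)--(S5) and prove Theorem \ref{thm-exist}. The system (\ref{vp}) is invariant under Galilean transformations and under
\begin{equation}
f\mapsto\ell f(t,\ell x,\ell v),\qquad E\mapsto\ell^{-1}E(t,\ell x),\qquad \ell>0. \label{scaling}
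\end{equation}
Both preserve (\ref{penrose}) and stability. So we may assume $c=0$ and $P=2\pi$. We may also assume $r>1$.

\textbf{Prescribing the argument.} By (\ref{penrose}), $G_*=|G_*|e^{-i\pi\alpha_*}$ on $\overline{\C_+}$, with $\alpha_*$ smooth and $0<\alpha_*<2$. Let $\alpha:\R\to[0,2)$ be of class $C^{1,1}$ and equal to $\alpha_*$ outside a compact set. Define
\[
G_\alpha(z)=G_*(z)\exp\Big(-\int\frac{\alpha-\alpha_*}{v-z}\,dv\Big),\qquad F_\alpha(v)=\frac1\pi\int_{-\infty}^v\im G_\alpha .
\]
The function $-\frac1\pi\arg G_\alpha$ is bounded and harmonic, with boundary values $\alpha$. So it is the Poisson integral of $\alpha$, and
\begin{equation}
F_\alpha'=-\frac1\pi|G_\alpha|\sin\pi\alpha,\qquad (\log G_\alpha)'(z)=-\int\frac{\alpha(v)}{(v-z)^2}\,dv . \label{logG}
\end{equation}
In particular, $G_\alpha(z)\in[0,\infty)$ only at the real zeros of $\alpha$. The profile is flat where $\alpha=0$ and where $\alpha=1$. On a plateau of the second kind $G_\alpha$ is negative, so such a plateau carries no undamped modes.

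Outside a compact set, $F_\alpha'$ is $f_*'$ times a positive function with bounded derivatives of all orders. The Cauchy integral of $F_\alpha'$ equals $G_\alpha$, since both vanish at infinity and they have the same imaginary part on $\R$. From $z^2G_\alpha\to1$ we get $\int F_\alpha'=0$ and $\int F_\alpha=1$. If $\alpha$ is smooth, then $F_\alpha$ is a Schwartz function.

\begin{lemma}\label{lem-close}
Let $\tilde\alpha=\alpha+\gamma$ be as above and depend on a parameter $d\to0$. Suppose that $\gamma$ is the sum of a function tending to zero in $C_c^\infty(2,3)$ and of finitely many functions, each supported within $O(d)$ of a fixed point and having Lipschitz constant $O(1/d)$. Then $F_{\tilde\alpha}\to F_\alpha$ in $W^{r,p}$ and in $L^1((1+v^2)dv)$. If $F_\alpha>0$, then $F_{\tilde\alpha}>0$ for small $d$.
\end{lemma}

\begin{proof}
Let $h$ be the boundary value of the Cauchy integral of $\gamma$, so that
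\[
G_{\tilde\alpha}-G_\alpha=G_\alpha(e^{-h}-1).
\]
By scaling, $h$ is bounded uniformly in $d$. It tends to zero except at finitely many points, and it is real outside a fixed interval. By dominated convergence, $F_{\tilde\alpha}'\to F_\alpha'$ in $L^1((1+|v|)^3dv)$. Hence $F_{\tilde\alpha}\to F_\alpha$ uniformly and in $L^1((1+v^2)dv)$.

The Hilbert transform is bounded on $W^{r-1,p}$, so
\[
\|h\|_{W^{r-1,p}}\lesssim\|\gamma\|_{W^{r-1,p}}\lesssim d^{1+1/p-r}+o(1).
\]
Since $0<r-1<1$, $h$ is bounded, and $G_\alpha$ is bounded and Lipschitz, it follows that $F_{\tilde\alpha}'\to F_\alpha'$ in $W^{r-1,p}$.

As in Step 3 of the proof of Theorem \ref{thm-stable}, $vf_*'<0$ for large $|v|$. So $vF_{\tilde\alpha}'<0$, and hence $F_{\tilde\alpha}>0$, outside a fixed interval. Inside it, positivity follows from uniform convergence.
\end{proof}

Fix an even smooth function $0\leq\varsigma\leq1$, supported in $[-2,2]$ and equal to $1$ exactly on $[-1,1]$. Fix also $\varphi_1,\varphi_2\in C_c^\infty(2,3)$ with $\int\varphi_iv^{-j}dv=\delta_{ij}$ for $i,j=1,2$. To \emph{correct} a change $\gamma=O(v^2)$ means to replace it by
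\[
\gamma-\sum_{j=1,2}\varphi_j\int\gamma v^{-j}dv .
\]
A corrected change leaves $G(0)$ and $G'(0)$, and hence $v_g$, unchanged. All corrections below are $O(d)$, so they keep $0<\alpha<2$ on $[2,3]$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm-exist}]
We modify $\alpha_*$ four times. Each step has its own parameter $d$, chosen after the previous steps are fixed, and each is covered by Lemma \ref{lem-close}. The final profile is therefore positive and as close to $f_*$ as we wish. We write $\alpha$ and $G$ for the current functions.

\textit{Step 1. The bifurcation point.} Choose a function $\Theta$, smooth away from $0$, with $0\leq\Theta\leq\varsigma$ and $\Theta>0$ on $[-1,1]\setminus\{0\}$. We require that $\Theta=v^2$ for small $v\geq0$, that $\Theta=v^6$ for small $v\leq0$, and that
\[
\int\frac{\Theta}{v}\,dv=\log|G_*(0)| .
\]
This is possible because $\int dv/|v|$ diverges on each side of $0$. Put
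\[
\alpha=\big(1-\varsigma(v/d)\big)\alpha_*+\Theta(v/d)+t\varphi_1 .
\]
Since $\alpha(0)=0$, we have $G(0)>0$ and
\[
\log G(0)=\mathrm{p.v.}\int\frac{\varsigma(v/d)\alpha_*(v)}{v}\,dv-t .
\]
The integral is $O(d)$, and we choose $t$ so that $G(0)=1$. Now $\alpha$ vanishes only at $0$. By (\ref{logG}), $G'(0)<0$, so $v_g=2/G'(0)<0$.

\textit{Step 2. A plateau at the group velocity.} Add $\varsigma((v-v_g)/d)(1-\alpha)$ to $\alpha$ and correct. Then $\alpha=1$ on an open interval $I_g$ containing $v_g$.

\textit{Step 3. A plateau at the phase velocity.} Let $w_-=-d$ and $w_+=qd$, with $q\in[\frac12,2]$. For $\pm v\geq0$ subtract $\varsigma(v/w_\pm)\alpha$ from $\alpha$, and correct. The new $\alpha$ is smooth, vanishes exactly on $I=[w_-,w_+]$, and is less than $1$ near $I$. So (S1) holds, and $G'<0$ on $I$ by (\ref{logG}). The estimates below are uniform in $q$.

The change in $\alpha$ tends to zero in $C^{1,1/2}$, so the change in $G$ tends to zero in $C^1$. For $z\in I$ and $k=\sqrt{G(z)}$ it follows that
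\[
k=1+O(d),\qquad \Omega'(k)=z+\frac{2G(z)}{G'(z)}=v_g+o(1).
\]
So $\Omega$ is decreasing and $\Omega'(\Lambda)\subset I_g$. By the mean value theorem, $\Omega(k)/(k-1)\in I_g$.

Let $y(z)=G(z)^{-1/2}$. From $k=1/y$ and $\Omega=z/y$ we compute $\Omega''=-y^3y''/(y')^3$. Here $y'>0$, and
\[
\frac{y''}y\geq(\log y)''=\int\frac{\alpha(v)}{(v-z)^3}\,dv .
\]
The region $v>0$ contributes at least a positive multiple of $|\log d|$, because $\alpha$ was a multiple of $v^2$ for small $v>0$. The region $v<0$ contributes $O(1)$, because $\alpha(v)\lesssim|v-w_-|^3$ for $v<w_-$. Thus $\Omega''<0$ on $\Lambda$ for small $d$, and (S2) holds.

By (\ref{logG}), $\log G(z)=-\sum_{j\geq1}b_jz^j$ near $0$, where $b_j=\int\alpha v^{-j-1}dv$. The number $b_1$ is fixed, and
\[
b_2=O(|\log d|),\qquad b_3=O(d^{-1}),\qquad b_4\gtrsim d^{-2}.
\]
Hence $G_2=O(|\log d|)$, $G_3=O(d^{-1})$ and $G_4=-b_4+O(d^{-1})$. Also $G(v_g)$ has a negative limit. By (\ref{gamma}), $\Gamma\to-\infty$, which gives (S5).

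It remains to choose $q$. The values of $\Omega$ at the two ends of $\Lambda$ are $-d(1+O(d))$ and $qd(1+O(d))$, and they depend continuously on $q$. We choose $q$ so that they are opposite. Then for each $k\in\Lambda\setminus\{1\}$ there is $k'\in\Lambda$ with $\Omega(k')=-\Omega(k)$. Strict concavity gives
\[
\Omega\Big(\frac{k+k'}2\Big)>0=\Omega(1).
\]
Since $\Omega$ decreases, $k'<2-k$. Therefore $\Omega(k)/(k-2)=\Omega(k')/(2-k)$ lies strictly between $0$ and the point $\Omega(k')/k'$ of $I$. This completes (S3).

Conditions (S2) and (S5), the first part of (S3), and the inclusion $\Omega'(\Lambda)\subset I_g$ are strict conditions on compact sets. They persist under small changes of $w_\pm$. So we may also arrange that neither endpoint has the form $1/n$.

\textit{Step 4. Plateaus at the velocities $1/n$.} Only finitely many points $1/n$, $n\in\mathbf Z\setminus\{0\}$, lie outside $I$. The others lie in its interior. For each point outside $I$, add $\varsigma((v-1/n)/d)(1-\alpha)$ to $\alpha$, and correct. This gives (S4), preserves (S1), and keeps $\alpha=1$ on $I_g$.

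The change vanishes on a fixed neighborhood of $I\cup\{v_g\}$ and tends to zero in $L^1$. So the change in $G$ tends to zero near that set, with all derivatives. Thus (S2), (S3) and (S5) persist for small $d$.

\textit{Step 5. The wave.} The profile $F=F_\alpha$ satisfies all the assumptions of Theorem \ref{thm-stable}. Its small waves are smooth, positive and spectrally stable on the line, and they satisfy the stated growth bound. The scaling (\ref{scaling}) with $\ell=1/\kappa$ makes their minimal period exactly $2\pi$. As $\ep\to0$ they converge to $F$, with all derivatives and all polynomial weights in $v$. Taking $\ep$ small finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} N. Aronszajn and W. F. Donoghue, On exponential representations of analytic functions in the upper half-plane with positive imaginary part, J. Analyse Math. 5 (1956/57), 321--388.

\bibitem{bgk} I. Bernstein, J. Greene and M. Kruskal, Exact nonlinear plasma oscillations, Phys. Rev. 108 (1957), 546--550.

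\bibitem{bghp} D. Bian, E. Grenier, W. Huang and B. Pausader, Stability and instability of small BGK waves, arXiv:2601.10030.

\bibitem{bm} T. Bridges and A. Mielke, A proof of the Benjamin-Feir instability, Arch. Rational Mech. Anal. 133 (1995), 145--198.

\bibitem{cr} M. Crandall and P. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{despres} B. Despr\'es, Scattering structure and Landau damping for linearized Vlasov equations with inhomogeneous Boltzmannian states, Ann. Henri Poincar\'e 20 (2019), 2767--2818.

\bibitem{goldman} M. V. Goldman, Theory of stability of large periodic plasma waves, Phys. Fluids 13 (1970), 1281--1289.

\bibitem{gl} Y. Guo and Z. Lin, The existence of stable BGK waves, Comm. Math. Phys. 352 (2017), 1121--1152.

\bibitem{gs} Y. Guo and W. Strauss, Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48 (1995), 861--894.

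\bibitem{hm} M. Had\v zi\'c and M. Moreno, On absence of embedded eigenvalues and stability of BGK waves, arXiv:2412.07025.

\bibitem{hmor} G. Hagstrom and P. J. Morrison, On Krein-like theorems for noncanonical Hamiltonian systems with continuous spectra: application to Vlasov-Poisson, Transport Theory Statist. Phys. 39 (2011), 466--501.

\bibitem{it} Y. H. Ichikawa and T. Taniuti, Nonlinear wave modulation with account of the nonlinear Landau damping, J. Phys. Soc. Japan 34 (1973), 513--521.

\bibitem{kds} W. Kruer, J. Dawson and R. Sudan, Trapped-particle instability, Phys. Rev. Lett. 23 (1969), 838--841.

\bibitem{lighthill} M. J. Lighthill, Contributions to the theory of waves in non-linear dispersive systems, J. Inst. Math. Appl. 1 (1965), 269--306.

\bibitem{lin01} Z. Lin, Instability of periodic BGK waves, Math. Res. Lett. 8 (2001), 521--534.

\bibitem{lin05} Z. Lin, Nonlinear instability of periodic BGK waves for Vlasov-Poisson system, Comm. Pure Appl. Math. 58 (2005), 505--528.

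\bibitem{lz} Z. Lin and C. Zeng, Small BGK waves and nonlinear Landau damping, Comm. Math. Phys. 306 (2011), 291--331.

\bibitem{nrs} P. Noble, L. M. Rodrigues and C. Sun, Spectral instability of small-amplitude periodic waves of the electronic Euler-Poisson system, arXiv:2210.10118.

\bibitem{penrose} O. Penrose, Electrostatic instabilities of a uniform non-Maxwellian plasma, Phys. Fluids 3 (1960), 258--265.

\bibitem{pruss} J. Pr\"uss, On the spectrum of $C_0$-semigroups, Trans. Amer. Math. Soc. 284 (1984), 847--857.

\bibitem{weder} R. Weder, Asymptotic stability of Bernstein-Greene-Kruskal (BGK) waves, Landau damping, and scattering theory, arXiv:2606.16194.

\end{thebibliography}

\end{document}
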